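\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Mass-controlled systems with measurable diffusion]{The critical growth exponent for reaction--diffusion systems with mass control and measurable diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35K57, 35K51, 35B45, 35B44}
\keywords{Reaction--diffusion system, mass control, discontinuous diffusion, uniform boundedness, blow-up}

\begin{abstract}
We study reaction--diffusion--advection systems in a bounded domain of $\R^d$ that preserve nonnegativity and control the total mass. The diffusion matrices are only measurable and may differ between species. Global boundedness is known in this setting for reactions of order less than $1+2/d$. For $d\ge2$, we prove it at the order $1+2/d$, for data of any size and without an entropy inequality. This covers quadratic systems in the plane. The main step is a geometric decay estimate for the mass carried by high densities. We also show that the exponent is optimal: at every larger order, a two-species system can blow up in finite time, with scalar, time-independent, H\"older continuous diffusion coefficients arbitrarily close to $1$. In particular, global boundedness of quadratic systems with constant diffusion does not extend to such coefficients when $d\ge3$.
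\end{abstract}
\maketitle

\section{Introduction}

Many reaction--diffusion systems from chemistry and population biology preserve nonnegativity and keep the total mass finite. Whether these two properties prevent blow-up depends on the growth of the reactions; see the survey \cite{Pierre}. For the system
\[
\partial_tu_i=d_i\Delta u_i+f_i(u),\qquad i=1,\dots,m,
\]
with constant $d_i>0$, the quadratic case is well understood. Global boundedness in the plane follows from the improved duality estimate of Ca\~nizo, Desvillettes and Fellner \cite{CDF}. In all dimensions it was proved under an entropy condition by Caputo, Goudon and Vasseur \cite{CGV} and by Souplet \cite{Souplet}, and under mass control alone by Fellner, Morgan and Tang \cite{FMT}, building on work of Kanel' \cite{Kanel}. Pierre and Schmitt \cite{PS1,PS2} constructed blowing-up solutions for reactions depending on $(x,t)$, with any superquadratic order provided that the dimension is large.

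In a heterogeneous medium each species has its own operator $\nabla\cdot(A_i(x,t)\nabla\,\cdot\,)$. The positive results above use that all diffusion operators are multiples of one Laplacian, and their proofs no longer apply. Fitzgibbon, Morgan, Tang and Yin \cite{FMTY} developed an $L^p$-energy method for bounded measurable $A_i$. It gives global boundedness for reactions of order $r<1+2/d$, and more generally under an intermediate sum condition of that order. At $r=1+2/d$ the mass is invariant under the scaling of the system, and energy estimates close only if concentration of mass is excluded. An entropy inequality excludes it, and results at the critical order are available under that extra hypothesis \cite{GV,STY}. To our knowledge, two questions have remained open under mass control alone. The first is whether large solutions stay bounded at $r=1+2/d$, which in the plane is the case of bimolecular reactions. The second is whether the threshold $1+2/d$ reflects the equations or only the method.

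To answer both questions, we consider
\begin{equation}\label{RD}
\begin{cases}
\partial_tu_i=\nabla\cdot(A_i\nabla u_i-B_iu_i)+f_i(x,t,u)&\text{in }\Omega\times(0,\infty),\\
(A_i\nabla u_i-B_iu_i)\cdot\nu=0&\text{on }\partial\Omega\times(0,\infty),\\
u_i(\cdot,0)=u_{i,0}&\text{in }\Omega,
\end{cases}
\qquad i=1,\dots,m,
\end{equation}
where $\Omega\subset\R^d$ is a bounded Lipschitz domain with outward normal $\nu$. We write $u=(u_1,\dots,u_m)$ and $U=\sum_iu_i$. The matrices $A_i(x,t)$ and vector fields $B_i(x,t)$ are measurable, and for some $\Lambda\ge1$,
\begin{equation}\label{A}
A_i\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2,\qquad |A_i\xi|\le\Lambda|\xi|,\qquad |B_i|\le\Lambda\qquad(\xi\in\R^d).
\end{equation}
The functions $f_i$ are measurable in $(x,t)$ and locally Lipschitz in $u\in[0,\infty)^m$, uniformly in $(x,t)$. With constants $K_0,K_2\ge0$, $K_1\in\R$ and $r\ge1$, they satisfy
\begin{align}
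&f_i(x,t,u)\ge0\quad\text{whenever }u_i=0,\label{F1}\\
&\textstyle\sum_if_i(x,t,u)\le K_0+K_1U,\label{F2}\\
&f_i(x,t,u)\le K_2(1+U^r).\label{F3}
\end{align}
A weighted sum in \eqref{F2} reduces to this form on multiplying the $u_i$ by constants. The data satisfy
\begin{equation}\label{ID}
0\le u_{i,0}\in L^\infty(\Omega).
\end{equation}

Our approach comes from the work of Ahn and Hwang \cite{AH} on a different mass-critical problem, a planar Keller--Segel--Navier--Stokes system with tensor-valued sensitivity. There too, no entropy cancellation is available. They test the equations with functions that decay in the unknown, so that the critical term is controlled by the mass without any smallness \cite[Lem.~3.1--3.2]{AH}. They also derive, rather than assume, local smallness of a scale-invariant quantity \cite[Prop.~3.4]{AH}, and use it to absorb the critical terms. We follow this plan, but localize in the value of the density instead of in space. The quantity shown to be small is the mass of $U$ on $\{U>k\}$. This yields the following result.

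\begin{theorem}\label{THM1}
Let $d\ge2$, and assume \eqref{A}--\eqref{ID} with
\[
r=1+\frac2d.
\]
Then \eqref{RD} has a unique global nonnegative weak solution that is bounded on $\Omega\times(0,T)$ for every $T<\infty$.

Suppose in addition that $\sup_{t>0}\int_\Omega U(\cdot,t)\le M<\infty$, which holds in particular if $K_0=K_1=0$ or if $K_1<0$. Then there is $C=C(\Omega,m,\Lambda,K_0,K_1,K_2,M,\|u_0\|_{L^\infty(\Omega)})$ such that
\[
\sup_{t>0}\|U(\cdot,t)\|_{L^\infty(\Omega)}\le C.
\]
\end{theorem}

For $d=2$, the theorem applies to every quadratic system satisfying \eqref{F1} and \eqref{F2}. Examples are irreversible bimolecular networks that conserve mass and Lotka--Volterra systems with skew-symmetric interaction.

The proof uses a convex function $\Psi$ of all the species, whose Hessian is compatible with all the matrices $A_i$ and whose gradient tends to $(1,\dots,1)$ at infinity. The functional $F_j=\int_\Omega2^j\Psi(2^{-j}u)$ measures the mass above the level $2^j$. Reactions can increase $F_j$, but their strength, summed over all levels, is bounded in terms of the mass. If almost all the mass above one level lies much higher, then diffusion acts across many levels and outweighs the reactions. We deduce that $\sup_tF_j$ decays geometrically in $j$. This gives an $L^q$ bound with $q>1$, after which the system is subcritical.

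Several ingredients have classical sources. Testing with negative powers goes back to Nash and Moser, and was used for planar chemotaxis in \cite{Winkler}. Distributing a critical norm over level sets appears in \cite{BM}. Multi-species functionals adapted to unequal diffusions, of polynomial growth, are the basis of \cite{FMTY}.

Our second result shows that the exponent in Theorem~\ref{THM1} cannot be increased, even for much better coefficients.

\begin{theorem}\label{THM2}
Let $d\ge1$, $r>1+\frac2d$, $0<\theta<1-\frac{2}{d(r-1)}$ and $0<\varepsilon\le\frac12$. There exist functions $a_1,a_2\in C^\theta(\overline\Omega)$ with $|a_i-1|\le2\varepsilon$, bounded measurable functions $\kappa_1(x,t),\kappa_2(x,t)$ with $\kappa_1+\kappa_2\le0$, and bounded positive initial data such that the solution of
\begin{equation}\label{EX}
\partial_tu_i=\nabla\cdot(a_i(x)\nabla u_i)+\kappa_i(x,t)\,u_1u_2(1+u_1+u_2)^{r-2},\qquad i=1,2,
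\end{equation}
with no-flux boundary conditions becomes unbounded in finite time.
\end{theorem}

System \eqref{EX} satisfies \eqref{F1}--\eqref{F3} with $K_0=K_1=0$. When $d\ge3$ we may take $r=2$, so that the reactions are $\kappa_iu_1u_2$. Together with \cite{FMTY} for $d=1$, the two theorems show that \eqref{A}--\eqref{ID} with $r=2$ guarantee global solutions if and only if $d\le2$. As in \cite{PS1,PS2}, we prescribe the solution first and read off the reactions from it. The new feature is the use of small oscillations of $a_1-a_2$ to transport mass.

Theorem~\ref{THM1} does not treat the endpoint $r=3$ in one dimension or the general intermediate sum condition of \cite{FMTY}. Theorem~\ref{THM2} does not address systems with an entropy inequality.

Section~\ref{S2} contains the local theory and the construction of $\Psi$. We prove Theorem~\ref{THM1} in Section~\ref{S3} and Theorem~\ref{THM2} in Section~\ref{S4}.

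\section{Preliminary}\label{S2}

A bounded weak solution on $(0,T)$ is a family $u_i\in L^2(0,T;H^1(\Omega))\cap L^\infty(\Omega\times(0,T))$ with $\partial_tu_i\in L^2(0,T;H^1(\Omega)')$ and $u_i(\cdot,0)=u_{i,0}$ such that, for a.e.\ $t$,
\[
\langle\partial_tu_i,\varphi\rangle+\int_\Omega(A_i\nabla u_i-B_iu_i)\cdot\nabla\varphi=\int_\Omega f_i\varphi\qquad\text{for all }\varphi\in H^1(\Omega).
\]
We write $X\simeq Y$ if $Y/C\le X\le CY$. The first lemma is the standard local theory; compare \cite{FMTY}.

\begin{lemma}\label{LOC}
Assume \eqref{A}--\eqref{ID}. There exist $T_{\max}\in(0,\infty]$ and a unique nonnegative $u$ that is a bounded weak solution of \eqref{RD} on $(0,T)$ for all $T<T_{\max}$. If $T_{\max}<\infty$, then $u$ is unbounded on $\Omega\times(0,T_{\max})$. Moreover,
\begin{equation}\label{MASS}
\frac{d}{dt}\int_\Omega U\le K_0|\Omega|+K_1\int_\Omega U\quad\text{for a.e. }t<T_{\max}.
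\end{equation}
\end{lemma}

\begin{proof}
Compose $f$ with the projection of $\R^m$ onto $[0,R]^m$. The new reactions are bounded and globally Lipschitz, so a contraction argument in $L^2$ gives a unique solution. Testing with the negative parts of the $u_i$ and using \eqref{F1} shows that it is nonnegative. The $L^\infty$ bound for linear equations (see \cite[Ch.~III]{LSU}, or the iteration in Lemma~\ref{MOSER} below) and Duhamel's formula give
\[
\|u(\cdot,t)\|_{L^\infty}\le C\|u_0\|_{L^\infty}+C(R)t\qquad\text{for }t\le1.
\]
Hence the truncation is inactive for large $R$ and small $t$, and the extensibility criterion follows. Testing with $\varphi=1$ gives \eqref{MASS}.
\end{proof}

We next construct the function used to measure the mass at high densities. For $z\in[0,\infty)^m$ we put $Z=\sum_iz_i$.

\begin{lemma}\label{PSI}
There exist $p\in(0,1)$, $C>0$ and $\Psi\in C^\infty([0,\infty)^m)$, depending only on $m$ and $\Lambda$, with the following properties.
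\begin{enumerate}
\item[(i)] $\Psi(0)=0$, $|D^2\Psi|\le C(1+Z)^{-2-p}$, and
\[
0\le\partial_i\Psi\le\min\{1,CZ\},\qquad 1-\partial_i\Psi\le C(1+Z)^{-1-p}.
\]
\item[(ii)] For all $\xi_1,\dots,\xi_m\in\R^d$ and all matrices $A_1,\dots,A_m$ as in \eqref{A},
\[
\sum_{i,l}\partial_i\partial_l\Psi(z)\,\xi_l\cdot A_i\xi_i\ge\frac1C(1+Z)^{-2-p}\sum_i|\xi_i|^2.
\]
\item[(iii)] $\Psi(z)\simeq\min\{Z,Z^2\}$ and $\Psi(z)-2\Psi(z/2)\simeq\min\{1,Z^2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=1/(6\Lambda^2)$, and let $\epsilon\in(0,1)$ be fixed below. Define
\[
y_i=1+z_i+\epsilon Z,\qquad P=\frac1m\sum_iy_i^p,\qquad
\Psi=Z-\frac{m}{p(1+m\epsilon)}\Bigl(1-\frac1P\Bigr).
\]
Note that $y_i\ge1$, $P\ge1$, and $\epsilon(1+Z)\le y_i\le2(1+Z)$. We have
\[
1-\partial_i\Psi=\frac{y_i^{p-1}+\epsilon\sum_ly_l^{p-1}}{(1+m\epsilon)P^2}\in(0,1].
\]
In particular $\nabla\Psi(0)=0$, and (i) follows.

For families of vectors $\xi=(\xi_i)$ and $\eta=(\eta_i)$, set
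\[
(\xi,\eta)=\sum_iy_i^{p-2}\xi_i\cdot\eta_i,\qquad\|\xi\|^2=(\xi,\xi),\qquad\hat\xi_i=\xi_i+\epsilon\sum_l\xi_l.
\]
With $\eta_i=A_i\xi_i$, differentiation shows that the left side of (ii) equals
\[
\frac{1}{(1+m\epsilon)P^2}\Bigl[(1-p)(\hat\xi,\hat\eta)+\frac{2p}{mP}\Bigl(\sum_iy_i^{p-1}\hat\xi_i\Bigr)\cdot\Bigl(\sum_iy_i^{p-1}\hat\eta_i\Bigr)\Bigr].
\]
By the Cauchy--Schwarz inequality, the bracket is at least
\[
(1-p)(\hat\xi,\hat\eta)-2p\|\hat\xi\|\|\hat\eta\|.
\]
Without the hats, this expression is at least
\[
\bigl((1-p)\Lambda^{-1}-2p\Lambda\bigr)\|\xi\|^2\ge\frac{1}{2\Lambda}\|\xi\|^2.
\]
The bounds on $y_i$ give
\[
\|\hat\xi-\xi\|^2\le m^2\epsilon^p(1+Z)^{p-2}\sum_l|\xi_l|^2\le4m^2\epsilon^p\|\xi\|^2,
\]
and the same holds for $\eta$, where $\|\eta\|\le\Lambda\|\xi\|$. Hence, for $\epsilon=\epsilon(m,\Lambda)$ small, the bracket is at least $\|\xi\|^2/(4\Lambda)$. Since $P\simeq(1+Z)^p$, we obtain (ii).

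Finally, let $g(s)=\Psi(sz)$. By (i), and by (ii) with $A_i=I$, we have $g''(s)\simeq Z^2(1+sZ)^{-2-p}$. Thus (iii) follows from
\[
g(1)=\int_0^1(1-s)g''(s)\,ds,\qquad g(1)-2g(\tfrac12)=\int_0^1\min\{s,1-s\}g''(s)\,ds.\qedhere
\]
\end{proof}

For $d\ge2$ we use the abbreviation
\[
\gamma=1-\frac2d\in[0,1),
\]
with $x^0=1$ for all $x\ge0$. We recall De Giorgi's isoperimetric inequality in the form that we need.

\begin{lemma}\label{ISO}
Let $d\ge2$, $v\in H^1(\Omega)$, $k>0$ and $0<|\{v>k\}|\le|\Omega|/2$. Then, with $C=C(\Omega)$,
\[
\frac{|\{v>2k\}|^{1+\gamma}}{|\{v>k\}|}\le\frac{C}{k^2}\int_{\{k<v<2k\}}|\nabla v|^2.
\]
\end{lemma}

\begin{proof}
The function $g=\min\{(v/k-1)_+,1\}$ vanishes on at least half of $\Omega$. Hence $\|g\|_{L^{d/(d-1)}}\le C\|\nabla g\|_{L^1}$. Square this inequality and apply the Cauchy--Schwarz inequality on the right.
\end{proof}

\section{Global Existence and Boundedness: Proof of Theorem~\ref{THM1}}\label{S3}

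In this section $d\ge2$ and $r=1+2/d$. We fix $T<T_{\max}$ and $M\ge1$ such that
\[
\int_\Omega U(\cdot,t)\le M\qquad\text{for }t\in[0,T].
\]
Positive constants $c,C,C_0,\dots$ depend only on $\Omega,m,\Lambda,K_0,K_1,K_2,M$ and $\|u_0\|_{L^\infty(\Omega)}$. They do not otherwise depend on $T$.

For integers $j\ge0$, define the functions of time
\[
F_j=\int_\Omega2^j\Psi(2^{-j}u),\qquad w_j=\int_\Omega\min\{2^j,2^{-j}U^2\},\qquad\ell_j=2^j|\{U>2^j\}|.
\]
By Lemma~\ref{PSI} and these definitions,
\begin{equation}\label{BASIC}
0\le F_j\le M,\qquad F_j-F_{j+1}\simeq w_j,\qquad w_{j+1}\le2w_j,\qquad\ell_j\le w_j.
\end{equation}
Since $u$ is bounded on $\Omega\times(0,T)$, we also have $F_j\to0$ as $j\to\infty$. Fix $C_0\ge M$ such that
\begin{equation}\label{INIT}
F_j(0)\le C_02^{-j-1}\qquad\text{for all }j\ge0.
\end{equation}
A quotient with denominator $\ell_j$ is understood to be $0$ when $\ell_j=0$; in that case $\ell_{j+1}=0$ as well.

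We begin with a differential inequality at each level. Its essential feature is that the coefficients $e_j$ of the reaction terms are summable.

\begin{lemma}\label{LEVEL}
There are measurable functions $e_j(t)\ge0$ with $\sum_je_j\le C$ such that, whenever $2^j\ge2M/|\Omega|$,
\[
F_j'\le2^{2j/d}\Bigl(-c\,\frac{\ell_{j+1}^{1+\gamma}}{\ell_j}+Ce_j^{2/d}w_j^\gamma\Bigr)+C_1(F_j+M2^{-j})\quad\text{a.e.\ in }(0,T).
\]
\end{lemma}

\begin{proof}
Put $k=2^j$, $z=u/k$, $Z=U/k$ and $\omega_j=Z^2(1+Z)^{-2-p}$. The function $F_j$ is absolutely continuous. Testing the $i$th equation with $\partial_i\Psi(z)$ and summing gives
\[
F_j'=-\frac1k\int_\Omega\sum_{i,l}\partial_i\partial_l\Psi(z)\,\nabla u_l\cdot(A_i\nabla u_i-B_iu_i)+\int_\Omega\sum_i\partial_i\Psi(z)f_i=:I_1+I_2.
\]
By Lemma~\ref{PSI}, Young's inequality and Lemma~\ref{ISO},
\begin{align*}
I_1&\le-\frac ck\int_\Omega(1+Z)^{-2-p}\sum_i|\nabla u_i|^2+Ck\int_\Omega\omega_j\\
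&\le-\frac ck\int_{\{k<U<2k\}}|\nabla U|^2+CF_j
\le-ck^{2/d}\,\frac{\ell_{j+1}^{1+\gamma}}{\ell_j}+CF_j.
\end{align*}

To estimate $I_2$, let $\psi=\min_i\partial_i\Psi(z)$. Lemma~\ref{PSI}(i) yields
\[
0\le\psi\le C\min\{1,Z\},\qquad0\le\partial_i\Psi(z)-\psi\le CZ(1+Z)^{-2-p}.
\]
We apply \eqref{F2} to the common part and \eqref{F3} to the remainders:
\[
\sum_i\partial_i\Psi f_i=\psi\sum_if_i+\sum_i(\partial_i\Psi-\psi)f_i\le C(1+U)\min\{1,Z\}+Ck\,\omega_jU^{2/d}.
\]
The first term on the right has integral at most $C(M/k+F_j)$. For the second, set $e_j=\int_\Omega\omega_jU$. Since $\int_\Omega\omega_j\le w_j/k$, H\"older's inequality gives
\[
k\int_\Omega\omega_jU^{2/d}\le k\,e_j^{2/d}\Bigl(\int_\Omega\omega_j\Bigr)^\gamma\le k^{2/d}e_j^{2/d}w_j^\gamma.
\]
Finally, $\omega_j\le\min\{Z^2,Z^{-p}\}$ implies $\sum_j\omega_j\le C$ pointwise. Hence $\sum_je_j\le CM$.
\end{proof}

The next lemma compares the two leading terms of Lemma~\ref{LEVEL} after summation over the levels. It is a statement at one fixed time. The quantity $N$ in it is large when $F_n$ is close to the upper bound $b$ for $F_{n-1}$.

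\begin{lemma}\label{SUMS}
Let $n\ge1$ and $b>F_{n-1}$. For $j\ge n$ put $G_j=b-F_j$, and let $N=\ln(b/G_n)\ge0$. Then
\begin{gather}
w_j\le CG_j,\qquad G_j\le G_{j+1}\le C_2G_j,\label{S-1}\\
\sum_{j\ge n}\frac{w_j}{G_j}\le CN,\qquad
\sum_{j\ge n}\frac{\ell_{j+1}^{1+\gamma}}{\ell_jG_j^\gamma}\ge cN-C,\label{S-2}
\end{gather}
where $C_2\ge2$ and all constants are independent of $n$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{BASIC}, we have $G_j\ge F_{j-1}-F_j\ge cw_j$ and $G_{j+1}-G_j\simeq w_j$. This proves \eqref{S-1}. It follows that $w_j/G_j\le C\ln(G_{j+1}/G_j)$. Since $G_j\to b$, summation gives the first inequality in \eqref{S-2}.

For the second inequality, put $\pi_j=\ell_j/G_j$, so that $\pi_j\le C$. We first show that
\begin{equation}\label{S-3}
N\le C+C\sum_{j\ge n}\pi_j.
\end{equation}
For $j>n$ and any number $s\ge0$, summing geometric series gives
\[
\sum_{l=n}^{j-1}\min\{2^l,2^{-l}s^2\}\le2\min\{2^n,2^{-n}s^2\}+5\sum_{l=n}^{j-1}2^l\mathbf 1_{\{s>2^l\}}.
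\]
Indeed, if $s\le2^n$, the left side is at most $2^{1-n}s^2$. If $s>2^n$, the terms with $2^l\ge s$ add up to at most four times the last term with $2^l<s$.

Take $s=U(x)$ and integrate. Since $w_n\le CG_n$, we find
\[
G_j\le G_n+C\sum_{l=n}^{j-1}w_l\le CH_j,\qquad\text{where }H_j:=G_n+\sum_{l=n}^{j-1}\ell_l.
\]
Consequently
\[
\ln(H_{j+1}/H_j)\le\ell_j/H_j\le C\pi_j.
\]
As $H_n=G_n$ and $\lim_jH_j\ge b/C$, this proves \eqref{S-3}.

Using $G_{j+1}\ge G_j$, $\pi_{j+1}\le C$ and $1+\gamma\le2$, we now obtain
\[
\frac{\ell_{j+1}^{1+\gamma}}{\ell_jG_j^\gamma}\ge\frac{\pi_{j+1}^{1+\gamma}}{\pi_j}\ge c\,\frac{\pi_{j+1}^2}{\pi_j}\ge c\,(2\pi_{j+1}-\pi_j).
\]
Only finitely many $\pi_j$ are nonzero, and the right side sums to $c\bigl(\sum_{j\ge n}\pi_j-2\pi_n\bigr)$. Together with \eqref{S-3}, this completes the proof.
\end{proof}

We can now prove the key estimate. It says that each doubling of the level removes a fixed fraction of the mass above it, however large $M$ is.

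\begin{proposition}\label{KEY}
There exist $\rho\in(\frac12,1)$ and $C>0$ such that
\[
S_n:=\sup_{t\in[0,T]}F_n(t)\le C\rho^n\qquad\text{for all }n\ge0.
\]
\end{proposition}

\begin{proof}
Let $n\ge1$ be so large that $2^n\ge2M/|\Omega|$, $C_02^{-n}\le M$ and $C_1(2^{1-n}M)^{2/d}\le1$. Set
\[
b_0=S_{n-1}+C_02^{-n}\le2M,\qquad\tau=(2^{-n}b_0)^{2/d}.
\]
Then $C_1\tau\le1$. Fix $t_1\in(0,T]$ and let $t_0=\max\{0,t_1-\tau\}$. On $[t_0,t_1]$ define
\[
b(t)=b_0\bigl(1+C_1(t-t_0)\bigr)\in[b_0,2b_0],\qquad G_j=b-F_j,\qquad N=\ln\frac{b}{G_n},
\]
and
\[
J=\sum_{j\ge n}\bigl(2^{-j}G_j\bigr)^{2/d}.
\]
The series converges uniformly, so $J$ is continuous. Note also that $G_j\ge C_02^{-n}>0$ for $j\ge n$.

\smallskip
$\bullet$ \emph{Step 1: $J$ increases when $N$ is large.}
For $j\ge n$ we have $b'=C_1b_0\ge C_1(F_j+M2^{-j})$. Therefore Lemma~\ref{LEVEL} gives
\[
\frac{d}{dt}\bigl(2^{-j}G_j\bigr)^{2/d}\ge c\,\frac{\ell_{j+1}^{1+\gamma}}{\ell_jG_j^\gamma}-Ce_j^{2/d}\Bigl(\frac{w_j}{G_j}\Bigr)^\gamma.
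\]
By H\"older's inequality and Lemma~\ref{SUMS},
\[
\sum_{j\ge n}e_j^{2/d}\Bigl(\frac{w_j}{G_j}\Bigr)^\gamma\le\Bigl(\sum_{j\ge n}e_j\Bigr)^{2/d}\Bigl(\sum_{j\ge n}\frac{w_j}{G_j}\Bigr)^\gamma\le CN^\gamma.
\]
We integrate in time, sum over $j$ by monotone convergence, and use \eqref{S-2}:
\[
J(t)-J(s)\ge\int_s^t\bigl(cN-CN^\gamma-C\bigr)\qquad\text{for }t_0\le s\le t\le t_1.
\]
Since $\gamma<1$, there is $N_0\ge\ln2$, independent of $n$ and $t_1$, such that the integrand is at least $1$ whenever $N\ge N_0$.

\smallskip
$\bullet$ \emph{Step 2: a lower bound for $J(t_1)$.}
Put $J_*=\tau e^{-2N_0/d}$. The first term of the series shows that $J\ge\tau e^{-2N/d}$. Hence $N>N_0$ wherever $J<J_*$.

Suppose that $J(t_1)<J_*$. By Step 1, $J$ cannot fall below $J_*$ from that value. Thus $J<J_*$ on all of $[t_0,t_1]$, and
\[
J(t_1)\ge J(t_0)+t_1-t_0.
\]
If $t_0=t_1-\tau$, this gives $J(t_1)\ge\tau\ge J_*$. If $t_0=0$, then \eqref{INIT} gives $G_n(0)\ge b_0/2$, so that $J(0)\ge2^{-2/d}\tau\ge J_*$. Both cases are contradictory, and so $J(t_1)\ge J_*$.

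\smallskip
$\bullet$ \emph{Step 3: iteration.}
Choose $\vartheta\in(0,1)$ with $C_2^\vartheta=\sqrt2$. By \eqref{S-1},
\[
G_j\le b^{1-\vartheta}\bigl(C_2^{j-n}G_n\bigr)^\vartheta=2^{(j-n)/2}\,b\,e^{-\vartheta N}.
\]
Therefore $J\le C\tau e^{-2\vartheta N/d}$. Step 2 now yields $N(t_1)\le N_1$, with $N_1$ independent of $n$ and $t_1$. This means that
\[
F_n(t_1)\le(1-e^{-N_1})(1+C_1\tau)\,b_0.
\]
There is $n_0$, depending only on the listed data, such that all $n\ge n_0$ satisfy the initial restrictions and $C_1\tau\le\frac12e^{-N_1}$. With $\rho=1-\frac12e^{-N_1}\in(\frac12,1)$, we conclude that
\[
S_n\le\rho\,\bigl(S_{n-1}+C_02^{-n}\bigr)\qquad\text{for }n\ge n_0.
\]
Since $\sum_n(2\rho)^{-n}<\infty$ and $S_n\le M$, the sequence $\rho^{-n}S_n$ is bounded by a constant $C$.
\end{proof}

This decay is enough to improve the integrability of the solution.

\begin{cor}\label{LQ}
There exist $q>1$ and $C>0$ such that $\|U(\cdot,t)\|_{L^q(\Omega)}\le C$ for all $t\in[0,T]$.
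\end{cor}

\begin{proof}
Lemma~\ref{PSI}(iii) and Proposition~\ref{KEY} give $\int_{\{U>2^j\}}U\le C\rho^j$. Choose $q>1$ with $2^{q-1}\rho<1$. Then
\[
\int_\Omega U^q\le|\Omega|+\sum_{j\ge0}2^{(j+1)(q-1)}\int_{\{U>2^j\}}U\le C.\qedhere
\]
\end{proof}

With respect to $L^q$ the reactions are subcritical, and the iteration of Moser and Alikakos \cite{Alikakos} applies.

\begin{lemma}\label{MOSER}
We have $\|U(\cdot,t)\|_{L^\infty(\Omega)}\le C$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
By Corollary~\ref{LQ}, the function $W=(1+U)^{2/d}$ is bounded in $L^{qd/2}(\Omega)$. For $s\ge1$ put $y_s=1+\sum_i\int_\Omega u_i^s$ and $Y_s=\sup_{[0,T]}y_s$. Let $s\ge2$ and $g_i=u_i^{s/2}$. We test the $i$th equation with $su_i^{s-1}$. Using $f_i\le CW(1+U)$, $W\ge1$ and Young's inequality, we obtain
\[
y_s'+y_s+\frac1\Lambda\sum_i\int_\Omega|\nabla g_i|^2\le Cs^2\int_\Omega W\Bigl(1+\sum_ig_i^2\Bigr).
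\]
Since $qd/2>d/2$, H\"older's and the Gagliardo--Nirenberg inequalities provide $\mu>0$ such that
\[
\int_\Omega Wg^2\le\eta\|\nabla g\|_{L^2}^2+C\eta^{-\mu}\|g\|_{L^1}^2\qquad\text{for }g\in H^1(\Omega),\ \eta\in(0,1).
\]
Taking $\eta=cs^{-2}$, we arrive at $y_s'+y_s\le Cs^{2+2\mu}y_{s/2}^2$. Hence
\[
Y_s\le\max\bigl\{R^s,\,Cs^{2+2\mu}Y_{s/2}^2\bigr\},\qquad R=C(1+\|u_0\|_{L^\infty}).
\]
The numbers $x_l=\max\{R,Y_{2^l}^{2^{-l}}\}$ therefore satisfy $x_l\le(C2^{(2+2\mu)l})^{2^{-l}}x_{l-1}$. As $Y_1\le1+M$, they are bounded, and we let $l\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM1}]
If $T_{\max}<\infty$, then by \eqref{MASS} one constant $M$ serves for all $T<T_{\max}$. Lemma~\ref{MOSER} then contradicts the extensibility criterion of Lemma~\ref{LOC}. Hence $T_{\max}=\infty$.

If the mass is bounded on $(0,\infty)$, the constant in Lemma~\ref{MOSER} is independent of $T$. By \eqref{MASS}, this is the case when $K_0=K_1=0$ or $K_1<0$.
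\end{proof}

\section{Finite-Time Blow-up: Proof of Theorem~\ref{THM2}}\label{S4}

In this section $d\ge1$. After a translation and a parabolic rescaling, we may assume that the closed unit ball $\overline{B_1}$ lies in $\Omega$. Set
\[
\beta=\frac{\theta}{1-\theta},\qquad\alpha=\frac{1+\beta}{r-1}.
\]
The assumption on $\theta$ says exactly that $0<\alpha<d/2$. For $0\le t<1$ we write
\[
s=|x|,\qquad\tau=1-t,\qquad h=\tau+s^2.
\]
Constants may now depend on $d,r,\theta$ and $\varepsilon$.

We first find a singular total density and a flux that together dissipate mass strictly. This is where $\alpha<d/2$ is used.

\begin{lemma}\label{PROFILE}
Let $c_*=(d-2\alpha)/(\alpha+1)>0$, and define
\[
V=\frac{c_*}{2\alpha}h^{-\alpha}+c_*\tau h^{-\alpha-1}+2\tau^2h^{-\alpha-2},\qquad\phi=s\tau h^{-\alpha-2}.
\]
Then $V\simeq h^{-\alpha}$, $|\partial_tV|\le Ch^{-\alpha-1}$, and
\[
\partial_tV-\nabla\cdot\Bigl(\phi\,\frac xs\Bigr)=-\frac{c_*}{2}h^{-\alpha-1}.
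\]
\end{lemma}

\begin{proof}
The bounds follow from $\tau\le h$. For the identity, add the two formulas
\begin{align*}
-\partial_tV&=\tfrac{c_*}{2}h^{-\alpha-1}-(d-2\alpha-4)\tau h^{-\alpha-2}-2(\alpha+2)\tau^2h^{-\alpha-3},\\
\nabla\cdot(x\tau h^{-\alpha-2})&=(d-2\alpha-4)\tau h^{-\alpha-2}+2(\alpha+2)\tau^2h^{-\alpha-3}.\qedhere
\end{align*}
\end{proof}

The flux $\phi$ is not the diffusive flux $\partial_sV$. We realize it as the sum of the diffusive fluxes of two species, each of which is close to $V/2$.

\begin{lemma}\label{SPLIT}
There are radial functions $a_\pm\in C^\theta(\overline{B_1})$ and $v_\pm(x,t)$ on $\overline{B_1}\times[0,1)$ with the following properties.
\begin{enumerate}
\item[(i)] $|a_\pm-1|\le2\varepsilon$, $a_\pm=1$ on $\partial B_1$, and $a_\pm$ is smooth for $x\ne0$.
\item[(ii)] $v_\pm\simeq h^{-\alpha}$, the functions $v_\pm$ and $a_\pm\nabla v_\pm$ are $C^1$, and $\nabla v_\pm$ is bounded on $\{\frac12\le s\le1\}\times[0,1)$.
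\item[(iii)] The functions $g_\pm=\partial_tv_\pm-\nabla\cdot(a_\pm\nabla v_\pm)$ satisfy
\[
g_++g_-\le0,\qquad|g_\pm|\le Ch^{-\alpha r}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta\in(0,1)$ and $\lambda\in\{\pi,2\pi,\dots\}$ be parameters. Fix a smooth $\zeta_0:[0,\infty)\to[0,1]$ with $\zeta_0=0$ on $[0,1]$ and $\zeta_0=1$ on $[2,\infty)$. Put
\[
\sigma=\lambda s^{-\beta},\qquad\zeta=\zeta_0\Bigl(\frac{s^2}{\delta\tau}\Bigr),\qquad E=\partial_sV-\phi.
\]
Define the coefficients and the radial fluxes by
\[
a_\pm=\frac{1}{1\pm\varepsilon s^\beta\sin\sigma},\qquad Q_\pm=\frac\phi2\pm\frac{\zeta E}{\varepsilon s^\beta}\sin\sigma,
\]
with $a_\pm(0)=1$. The function $s^\beta\sin\sigma$ is bounded by $s^\beta$, and its derivative is bounded by $C\lambda/s$. It is therefore H\"older continuous with exponent $\beta/(1+\beta)=\theta$, which gives (i).

Using $\sin^2\sigma=\frac12-\frac12\cos2\sigma$, we compute $Q_\pm/a_\pm=\frac12\partial_sV+R_\pm$, where
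\[
R_\pm=-\frac12(1-\zeta)E-\frac12\zeta E\cos2\sigma\pm\Bigl(\frac{\zeta E}{\varepsilon s^\beta}+\frac\varepsilon2s^\beta\phi\Bigr)\sin\sigma.
\]
We set
\[
v_\pm=\frac V2-\int_s^1R_\pm(s',t)\,ds',\qquad\text{so that}\qquad a_\pm\nabla v_\pm=Q_\pm\frac xs.
\]
For fixed $t<1$, the factor $\zeta$ vanishes near $x=0$. Hence $v_\pm$ and $a_\pm\nabla v_\pm$ have the regularity stated in (ii).

\smallskip
$\bullet$ \emph{Step 1: $v_\pm$ is close to $V/2$.}
In this step, constants are independent of $\delta$ and $\lambda$, and $i,l\in\{0,1\}$. Both $\phi$ and $E$ are linear combinations of the functions $s\tau^nh^{-\alpha-1-n}$ with $n=0,1,2$. On the support of $1-\zeta$ we have $s^2\le2\delta\tau$ and $h\simeq\tau$. Therefore each $g\in\{\phi,E,\zeta E,(1-\zeta)E\}$ satisfies
\begin{equation}\label{SYMB}
|\partial_t^i(s\partial_s)^lg|\le Cs\,h^{-\alpha-1-i}.
\end{equation}
The first term of $R_\pm$ is supported in $\{s^2\le2\delta\tau\}$, and so
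\[
\int_s^1\bigl|\partial_t^i\bigl((1-\zeta)E\bigr)\bigr|\,ds'\le C\delta h^{-\alpha-i}.
\]
The other terms have the form $\tilde g\,s^{-1-\beta}\cos2\sigma$ or $\tilde g\,s^{-1-\beta}\sin\sigma$. By \eqref{SYMB} and $s\le1$, their amplitudes satisfy
\[
|\partial_t^i(s\partial_s)^l\tilde g|\le Cs^2h^{-\alpha-1-i}.
\]
Since $\partial_s\sigma=-\lambda\beta s^{-1-\beta}$, an integration by parts bounds the $i$th time derivative of their integrals over $(s,1)$ by
\[
\frac C\lambda\Bigl(|\partial_t^i\tilde g(s)|+|\partial_t^i\tilde g(1)|+\int_s^1|\partial_t^i\partial_s\tilde g|\,ds'\Bigr)\le\frac C\lambda h^{-\alpha-i}.
\]
We conclude that
\begin{equation}\label{CLOSE}
\Bigl|\partial_t^i\Bigl(v_\pm-\frac V2\Bigr)\Bigr|\le C\Bigl(\delta+\frac1\lambda\Bigr)h^{-\alpha-i}.
\end{equation}

\smallskip
$\bullet$ \emph{Step 2: choice of the parameters.}
Since $Q_++Q_-=\phi$, Lemma~\ref{PROFILE} and \eqref{CLOSE} give
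\[
g_++g_-\le\Bigl(-\frac{c_*}{2}+C\delta+\frac C\lambda\Bigr)h^{-\alpha-1}.
\]
We fix $\delta$ so small and $\lambda$ so large that the right side is negative and that \eqref{CLOSE} implies $v_\pm\simeq h^{-\alpha}$. The gradient bound in (ii) follows from the formula for $Q_\pm$.

On the support of $\zeta$ we have $s^2\ge\delta h/2$. Thus \eqref{SYMB} yields
\[
\Bigl|\nabla\cdot\Bigl(Q_\pm\frac xs\Bigr)\Bigr|\le Ch^{-\alpha-1}+Cs^{-2\beta}h^{-\alpha-1}\mathbf 1_{\{s^2\ge\delta h/2\}}\le Ch^{-\alpha-1-\beta}.
\]
Moreover $|\partial_tv_\pm|\le Ch^{-\alpha-1}$. Since $\alpha+1+\beta=\alpha r$, this proves (iii).
\end{proof}

It remains to meet the boundary conditions and to write the residuals as reactions.

\begin{proof}[Proof of Theorem~\ref{THM2}]
Let $(a_1,a_2)=(a_+,a_-)$, extended by $1$ outside $B_1$. Choose $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. With a constant $L>0$, define on $\Omega\times[0,1)$
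\[
u_1=e^{-Lt}(\chi v_++1-\chi),\qquad u_2=e^{-Lt}(\chi v_-+1-\chi),
\]
and put $\tilde g_i=\partial_tu_i-\nabla\cdot(a_i\nabla u_i)$. The functions $u_i$ are independent of $x$ near $\partial\Omega$, so they satisfy the no-flux condition.

Outside $B_{1/2}$, the functions $\chi v_\pm+1-\chi$ are bounded below by a positive constant, and their residuals are bounded by Lemma~\ref{SPLIT}. Inside $B_{1/2}$, the sum of the residuals is nonpositive. Hence, for $L$ large,
\[
\tilde g_1+\tilde g_2\le0,\qquad|\tilde g_i|\le Ch^{-\alpha r},\qquad u_i\simeq h^{-\alpha}\qquad\text{in }\Omega\times[0,1).
\]
Since $h$ is bounded, we also have $1+u_1+u_2\simeq h^{-\alpha}$. The functions
\[
\kappa_i=\frac{\tilde g_i}{u_1u_2(1+u_1+u_2)^{r-2}}\quad\text{for }t<1,\qquad\kappa_i=0\quad\text{for }t\ge1,
\]
are therefore bounded and satisfy $\kappa_1+\kappa_2\le0$. The pair $(u_1,u_2)$ is a bounded weak solution of \eqref{EX} on $(0,T)$ for every $T<1$, and it is the only one by Lemma~\ref{LOC}. Finally,
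\[
\|u_i(\cdot,t)\|_{L^\infty(\Omega)}\simeq(1-t)^{-\alpha}\to\infty\qquad\text{as }t\nearrow1.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} J. Ahn and S. Hwang, \emph{Keller--Segel--Navier--Stokes systems involving general sensitivities with signal-dependent power-law decay}, arXiv:2603.07870 (2026).

\bibitem{Alikakos} N. D. Alikakos, \emph{$L^p$ bounds of solutions of reaction-diffusion equations}, Comm. Partial Differential Equations \textbf{4} (1979), 827--868.

\bibitem{BM} G. Bottaro and M. E. Marina, \emph{Problema di Dirichlet per equazioni ellittiche di tipo variazionale su insiemi non limitati}, Boll. Un. Mat. Ital. (4) \textbf{8} (1973), 46--56.

\bibitem{CDF} J. A. Ca\~nizo, L. Desvillettes and K. Fellner, \emph{Improved duality estimates and applications to reaction-diffusion equations}, Comm. Partial Differential Equations \textbf{39} (2014), 1185--1204.

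\bibitem{CGV} M. C. Caputo, T. Goudon and A. Vasseur, \emph{Solutions of the 4-species quadratic reaction-diffusion system are bounded and $C^\infty$-smooth, in any space dimension}, Anal. PDE \textbf{12} (2019), 1773--1804.

\bibitem{FMT} K. Fellner, J. Morgan and B. Q. Tang, \emph{Global classical solutions to quadratic systems with mass control in arbitrary dimensions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{37} (2020), 281--307.

\bibitem{FMTY} W. E. Fitzgibbon, J. Morgan, B. Q. Tang and H.-M. Yin, \emph{Reaction-diffusion-advection systems with discontinuous diffusion and mass control}, SIAM J. Math. Anal. \textbf{53} (2021), 6771--6803.

\bibitem{GV} T. Goudon and A. Vasseur, \emph{Regularity analysis for systems of reaction-diffusion equations}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{43} (2010), 117--142.

\bibitem{Kanel} Ya. I. Kanel', \emph{Solvability in the large of a system of reaction-diffusion equations with the balance condition}, Differential Equations \textbf{26} (1990), 331--339.

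\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., Providence, 1968.

\bibitem{Pierre} M. Pierre, \emph{Global existence in reaction-diffusion systems with control of mass: a survey}, Milan J. Math. \textbf{78} (2010), 417--455.

\bibitem{PS1} M. Pierre and D. Schmitt, \emph{Blowup in reaction-diffusion systems with dissipation of mass}, SIAM J. Math. Anal. \textbf{28} (1997), 259--269.

\bibitem{PS2} M. Pierre and D. Schmitt, \emph{Examples of finite time blow up in mass dissipative reaction-diffusion systems with superquadratic growth}, Discrete Contin. Dyn. Syst. \textbf{43} (2023).

\bibitem{Souplet} Ph. Souplet, \emph{Global existence for reaction--diffusion systems with dissipation of mass and quadratic growth}, J. Evol. Equ. \textbf{18} (2018), 1713--1720.

\bibitem{STY} C. Sun, B. Q. Tang and J. Yang, \emph{Analysis of mass controlled reaction-diffusion systems with nonlinearities having critical growth rates}, J. Evol. Equ. \textbf{23} (2023).

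\bibitem{Winkler} M. Winkler, \emph{Small-mass solutions in the two-dimensional Keller--Segel system coupled to the Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{52} (2020), 2041--2080.

\end{thebibliography}

\end{document}
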